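# Euler characteristics of genus zero rubber maps, without sums over trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kannan's differential equation for the Euler characteristics of spaces of genus zero relative stable maps to $\mathbb P^1$. Cutting off the last component of the target gives a linear recurrence, and the nonlinear equation follows from the chain rule. The equation printed in arXiv:2202.05617 is false because of a dropped factorial, so we prove the corrected equation. We also give a short proof of Kannan's second theorem, that the Grothendieck class of the moduli space is constant on resonance chambers.

## 1. Results and previous work

Let $x=(x_i)$ be an integer vector with at least three entries and sum zero. Write $x_I=\sum_{i\in I}x_i$. As in [K], we assume that $x_I\ne0$ for every nonempty proper set of indices $I$. Two such vectors $x,y$ lie in the same *resonance chamber* if $x_I$ and $y_I$ have the same sign for all $I$.

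Let $\overline M(x)$ be the coarse moduli space of genus zero stable rubber maps with ramification $x$, defined in §2. Let $\overline M(x;k)$ be the locally closed locus where the stabilized source has $k$ components. For $n\ge2$, put
$$a_{n,k}=\chi\big(\overline M((n,-1,\dots,-1);k)\big),\qquad 
\Psi(s,t)=\sum_{k\ge1,\ n\ge2}a_{n,k}\frac{s^kt^n}{k!\,n!}.$$

**Theorem A.** *We have $\Psi(0,t)=0$ and*
$$\frac{\partial\Psi}{\partial s}=(1+t+\Psi)\log(1+t+\Psi)-(t+\Psi).\tag{1}$$
*Moreover, $\chi(\overline M(x;k))=a_{n,k}$ for every $x$ with one positive and $n$ negative entries.*

**Theorem B.** *The classes $[\overline M(x;k)]$ and $[\overline M(x)]$ in $K_0(\mathrm{Var}/\mathbb C)$ depend only on the resonance chamber of $x$.*

These are the main theorems of Kannan [K], except that (1) corrects the equation printed there. Section 5 shows that the printed equation is false, and that (1) is equivalent to the recursion Kannan actually proves.

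**Previous proofs.** Kannan first classifies the strata of $\overline M(x)$ by directed trees with admissible ordered partitions. He then writes $\Psi$ as a sum over ribbon trees, weighted by numbers of linear extensions. Decomposing these trees at the root gives a recursion in Bell polynomials, to which he applies Faà di Bruno's formula.

Kannan and Kühne [KK] later used level trees and plethysm to find a functional equation for related spaces of multiscale differentials. By [DRZ], those spaces are the maximal wonderful models of braid arrangements. They deduce a linear recurrence for the totals $\sum_k a_{n,k}$ [KK, Corollary B(2)], which they note also follows from general recursions for Chow polynomials. They transfer it to rubber maps through the stratification of [K]. This recurrence does not record $k$, so it does not give (1). Rust [R] studies an analogue of Theorem B for toric surfaces.

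**What is new.** We prove (1) directly from the definition of a rubber map, with a single cut. Allowing arbitrary pole orders lets the induction run on the moduli spaces themselves. The proof therefore needs no classification of strata, no enumeration of trees, no Bell polynomials or plethysm, and no second moduli problem. It does not use Theorem B. For Theorem B, we avoid deciding which strata occur by changing the exponents in a given map. I know of no earlier notice of the correction, but I have consulted only the arXiv version of [K].

Three ingredients have precedents. The decomposition (3) is the counterpart for maps of the key level-tree identity of [KK]. The lemma in §2 is the familiar balancing condition of tropical Hurwitz theory [CJM]. The last step in §3 is the classical passage between the forward and backward equations of a branching process. All three are proved below.

## 2. Rubber maps

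We recall the standard definition [GV, K]. The target is a chain $Y=Y_1\cup\dots\cup Y_r$ of copies of $\mathbb P^1$, with $\infty\in Y_j$ glued to $0\in Y_{j+1}$. The source $X$ is a connected nodal curve of genus zero with distinct smooth marked points $p_i$. Nodes and marked points are called *special*. A *stable rubber map* is a morphism $f:X\to Y$ with the following properties.

- **Ramification.** The preimage of $0\in Y_1$ is $\{p_i:x_i>0\}$, and that of $\infty\in Y_r$ is $\{p_i:x_i<0\}$. The multiplicity at $p_i$ is $|x_i|$.
- **Matching.** Every point over a node of $Y$ is a node of $X$. Its two branches map to the two branches of $Y$ with equal multiplicities.
- **Stability.** Every contracted component has at least three special points, and over each $Y_j$ some component is not trivial. A component is *trivial* if it has just two special points and $f$ has the form $z\mapsto z^w$ on it, with $w\ge1$.

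An isomorphism of rubber maps is an isomorphism of marked sources together with a compatible rescaling of each $Y_j$.

Apart from the existence of the moduli spaces, we use two standard facts.

1. A bijective morphism of complex varieties gives an equality in $K_0(\mathrm{Var}/\mathbb C)$. Indeed, it is an isomorphism over a nonempty open set, and Noetherian induction applies.
2. The Euler characteristic is a ring homomorphism on $K_0(\mathrm{Var}/\mathbb C)$, with $\chi(\mathbb C^*)=0$ and $\chi(M_{0,m+1})=(-1)^m(m-2)!$. The last formula holds because $M_{0,3}$ is a point and $M_{0,m+1}\to M_{0,m}$ is a bundle of $m$-punctured spheres.

On each component $Z$ of $X$, the map $f$ is a nonzero rational function whose zeros and poles are special points. Its order at $p_i$ is $x_i$. Its orders on the two branches of any node add up to zero.

**Lemma.** *Cut $X$ at a node $q$, and let $I$ be the set of markings on one side $X'$. Then the order of $f|_{X'}$ at $q$ is $-x_I$, and this is nonzero.*

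*Proof.* Add the equations $\deg\operatorname{div}(f|_Z)=0$ over the components $Z$ of $X'$. The nodes inside $X'$ cancel, leaving $x_I+\operatorname{ord}_q(f|_{X'})=0$.

If $x_I=0$, then one of the two sides has no markings. That side contains a component of $X$ with only one special point. There $f$ cannot have both a zero and a pole, so it is constant. This contradicts stability. ∎

Thus the special points of a component are exactly its zeros and poles, and no component is contracted by $f$. Stabilizing $X$ contracts exactly the trivial components. Hence $\overline M(x;k)$ is the locus of maps with $k$ nontrivial components.

A single component is easy to describe. Suppose it has $m+1$ labelled special points, with prescribed nonzero orders $w_0,\dots,w_m$ of sum zero. Placing the points at $\infty,z_1,\dots,z_m$, we have
$$f(z)=c\prod_{i=1}^m(z-z_i)^{w_i},\qquad c\in\mathbb C^*.\tag{2}$$
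If $m\ge2$, the normalization $z_1=0$, $z_2=1$ fixes the coordinate $z$. The possibilities are then parametrized by $M_{0,m+1}\times\mathbb C^*$. If $m=1$, the component is trivial and is unique up to isomorphism, because $c$ can be absorbed into $z$.

## 3. Proof of Theorem A

For positive integers $d=(d_1,\dots,d_n)$ with $n\geq 2$, put
$$R_k(d)=\overline M\big((d_1+\dots+d_n,-d_1,\dots,-d_n);k\big),$$
with markings $p_0,\dots,p_n$. For $n=1$, let $R_0(d)$ be a point, the "empty map", and let $R_k(d)=\varnothing$ for $k\neq0$. Accordingly, set $a_{1,0}=1$ and $a_{1,k}=0$ for $k\ne0$.

By the lemma, a node on a component $Z$ is a zero of $f|_Z$ exactly when it separates $Z$ from $p_0$. So **every component has exactly one zero**: either $p_0$ or the node leading towards $p_0$.

In particular, there is one component over $Y_1$, and the components over $Y_{j+1}$ correspond to the poles over $Y_j$. By stability, the number of components over $Y_j$ strictly increases with $j$.

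### Step 1. Cut off the last component of the target

The poles of the components over $Y_r$ are $p_1,\dots,p_n$. These components therefore define a partition $P$ of $\{1,\dots,n\}$. Let $b=b(P)$ be the number of blocks with at least two elements. Stability over $Y_r$ says that $b\ge1$.

By (2), the part of the map over $Y_r$ is parametrized by
$$S_P=(\mathbb C^*)^{b-1}\times\prod_{B\in P,\ |B|\ge2}M_{0,|B|+1}.$$
Here we have used the rescaling of $Y_r$ to set one of the $b$ constants $c$ equal to $1$.

Delete this part. If $r\ge2$, the component with block $B$ was attached only at its zero, which has order $d_B=\sum_{i\in B}d_i$. So the remainder is connected. With the attaching points marked, it is a stable rubber map with pole orders $d_P=(d_B)_{B\in P}$ and $k-b$ nontrivial components. If $r=1$, which happens exactly when $P$ has one block, the remainder is the empty map.

Conversely, any point of $R_{k-b}(d_P)$ and any point of $S_P$ glue to a point of $R_k(d)$. The attaching points are labelled by the blocks, and the components of $Y$ are rescaled independently. Hence cutting and gluing are mutually inverse on isomorphism classes. Gluing works in families, so it induces a morphism on coarse spaces. We obtain a bijective morphism
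$$\coprod_{P:\ b(P)\ge1}R_{k-b(P)}(d_P)\times S_P\longrightarrow R_k(d)\qquad(n\ge2).\tag{3}$$

### Step 2. Take Euler characteristics

Since $\chi(\mathbb C^*)=0$, only partitions with $b=1$ contribute to (3). Such a partition consists of one block of size $m\ge2$, chosen in $\binom nm$ ways, and $n-m$ singletons. It has $n-m+1<n$ blocks.

By induction on $n$, the number $\chi(R_k(d))$ is therefore independent of $d$. It equals $a_{n,k}$, and
$$a_{n,k}=\sum_{m=2}^n\binom nm(-1)^m(m-2)!\;a_{n-m+1,\,k-1}\qquad(n,k\ge1).\tag{4}$$

### Step 3. Apply the chain rule

Put
$$\Phi=t+\Psi=\sum_{k\ge0,\ n\ge1}a_{n,k}\frac{s^kt^n}{k!\,n!},\qquad
\nu(t)=\sum_{m\ge2}(-1)^m(m-2)!\frac{t^m}{m!}=(1+t)\log(1+t)-t.$$
Then $\Phi(0,t)=t$, and (4) says that $\Phi$ solves the linear equation
$$\partial_sU=\nu(t)\,\partial_tU.\tag{5}$$
A power series solution of (5) is determined by $U(0,t)$, since (5) expresses the coefficient of $s^{k+1}$ in terms of that of $s^k$.

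Now $\partial_s\Phi$ solves (5), by differentiating in $s$. So does $\nu(\Phi)$, by the chain rule. Both equal $\nu(t)$ at $s=0$. Therefore $\partial_s\Phi=\nu(\Phi)$, which is (1). ∎

## 4. Proof of Theorem B

The *shape* of a rubber map is the marked dual tree of $X$, with each component labelled by the index $j$ of its image $Y_j$.

There are finitely many shapes for a given $x$. Indeed, $r\le k\le N-2$, where $N$ is the number of markings, and at most $\sum_{x_i>0}x_i$ components lie over each $Y_j$. A shape has no nontrivial automorphisms, because every end component carries a marking.

By the lemma, the shape and $x$ determine all orders of zeros and poles. The maps of a shape that occurs are thus obtained by choosing each component as in (2) and gluing. Rescaling the target normalizes one constant $c$ over each $Y_j$. So these maps are parametrized bijectively, by a morphism to $\overline M(x;k)$, by
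$$(\mathbb C^*)^{k-r}\times\prod_{Z\text{ nontrivial}}M_{0,v(Z)},$$
where $v(Z)$ is the number of special points on $Z$. This variety depends only on the shape. It remains to show that the same shapes occur for any $y$ in the chamber of $x$.

Take a map $f:X\to Y$ with ramification $x$, and change its exponents. That is, replace the order $x_i$ at each marking by $y_i$, and the order $-x_I$ at each branch of a node by $-y_I=y_{I^c}$. The new orders have three properties.

- On each component they sum to $\sum_i y_i=0$, so they form the divisor of a rational function.
- They have the same signs as the old orders, so the new functions send each special point to the same point of $Y$ as before.
- They are opposite on the two branches of each node.

The new functions therefore glue to a stable rubber map with ramification $y$ and the same shape. By symmetry, $x$ and $y$ have the same shapes. Summing over the shapes with $k$ nontrivial components gives $[\overline M(x;k)]=[\overline M(y;k)]$. Summing over $k$ finishes the proof. ∎

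## 5. Comparison with the printed equation

Theorem A of [K] asserts that $\partial_s\Psi=G(t,\Psi)$, where
$$G(t,u)=(1+t)\left(\log(1+t)+e^{-u/(1+t)}\right)+u\big(\log(1+t)+1\big)-2t-1.$$
Compare the two expansions
$$
\begin{aligned}
G(t,u)&=\nu(t)+u\log(1+t)+\sum_{j\ge2}\frac{(-u)^j}{j!\,(1+t)^{j-1}},\\
\nu(t+u)&=\nu(t)+u\log(1+t)+\sum_{j\ge2}\frac{(j-2)!\,(-u)^j}{j!\,(1+t)^{j-1}}.
\end{aligned}
$$
Since $\Psi=st^2/2+O(t^3)$, equation (1) gives
$$\partial_s\Psi-G(t,\Psi)=\frac{s^4t^8}{384}+O(t^9)\neq0.$$
So the printed equation is false.

The cause is one slip. In [K, §3], $G(t,u)$ is defined as $\sum_j\nu^{(j)}(t)u^j/j!$, which is $\nu(t+u)$. In evaluating it, the factor $(j-2)!$ is dropped from
$$\nu^{(j)}(t)=(-1)^j(j-2)!\,(1+t)^{1-j}\qquad(j\ge2).$$

The correction loses nothing. Write $\Psi=\sum_{k\ge1}\nu_k(t)s^k/k!$, and let $B_{k,j}$ denote the partial Bell polynomials. Comparing coefficients of $s$ shows that (1) is equivalent to $\nu_1=\nu$ together with
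$$\nu_k=\sum_{j=1}^{k-1}\nu^{(j)}\,B_{k-1,j}(\nu_1,\dots,\nu_{k-j})\qquad(k\ge2).$$
This is exactly the recursion proved in [K, §3].

As a numerical check, sum (4) over $k$. This recovers the recurrence of [KK] for $\chi_n=\sum_k a_{n,k}$. It gives $\chi_1,\dots,\chi_7=1,1,2,10,84,1108,20824$, and then
$$\chi_8=28\cdot20824-56\cdot1108+140\cdot84-336\cdot10+672\cdot2-960+720=530528.$$
This agrees with Table 1 of [K]. The printed equation would give a value smaller by $4!\,8!/384=2520$.
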